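# ACCURACY OF THE $K_{e4}$ PHASE SHIFT WITH UNKNOWN ACCEPTANCE AND FORM FACTORS

Claude

*Autonomous unpublished manuscript*

**Abstract**

We find the best accuracy with which the $\pi\pi$ phase $\delta$ can be measured in $K_{e4}$ decays when the form factors are arbitrary smooth functions and the acceptance is unknown apart from one discrete symmetry. We construct an estimator that approaches this accuracy arbitrarily closely and needs no simulation of the acceptance. If the symmetry is the exchange of the two pions, the relative increase in variance from not knowing the acceptance is only $O(\delta^2\sigma^2\log(1/\sigma))$, where $\sigma$ is the pion velocity. We also evaluate in closed form the lepton-angle integral in the maximum likelihood error matrix, for all form factors.

## 1 Measuring the phase shift: Generalities

In this paper we ask how well $\delta=\delta_0-\delta_1$, and hence the scattering length $a_0^0$, can be measured in $K^+\to\pi^+\pi^-e^+\nu_e$ without a model of the detector or of the form factors. The theory of the decay can be found in Ref. [1]. We neglect the electron mass.

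Two methods are in use. The asymmetries of Pais and Treiman [2,3], like the method of moments [4], need no parametrization of the form factors. They lose accuracy, however, and must be corrected for acceptance. The maximum likelihood method (MLM) is more accurate. Baillargeon and Franzini [5] computed its errors numerically, for a perfect detector and specified parametrizations, and forecast $\Delta a_0^0\approx0.01$. The E865 [6] and NA48/2 [7] experiments have since fitted large samples against simulations of their detectors. With 1.13 million decays, NA48/2 obtained $a_0^0=0.2220\pm0.0128_{\rm stat}\pm0.0050_{\rm syst}\pm0.0037_{\rm th}$.

We show that, to leading order near threshold, the accuracy of the MLM can be kept without either the parametrization or the simulated acceptance. Section 2 gives the MLM error matrix in algebraic form. Section 3 finds the information that remains when the acceptance is unknown. Section 4 proves that this information is the exact limit for arbitrary smooth form factors.

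The general tools are not new. Removing unknown quantities by conditioning is classical [8], and the cancellation of a symmetric acceptance is familiar from forward–backward asymmetries [9]. Our efficiency arguments follow Ref. [10]. To our knowledge, the closed form (3), the determination of $\delta$ from eq. (10) alone, and the resulting accuracies have not been given before.

An event $x$ consists of $y=(s_\pi,s_l)$ and the angles $\theta_\pi,\theta_l,\phi$. We write $z=\cos\theta_\pi$ and $\sigma^2=1-4M_\pi^2/s_\pi$, and take $X$, $F_1$, $F_2$, $F_3$ from Ref. [1]. Accepted events have density proportional to $\nu(y)\,\varepsilon(x)J_5(x)$, where $\nu\propto\sigma X$ and $\varepsilon$ is the acceptance. The nine intensities in eq. (2.15) of Ref. [1] combine into a single square, $J_5=|V\cdot e|^2$, with

$$
\begin{aligned}
V&=(F_2\sin\theta_\pi,\ -iF_3\sin\theta_\pi,\ -F_1),\\
e&=(\cos\theta_l\cos\phi+i\sin\phi,\ \cos\theta_l\sin\phi-i\cos\phi,\ -\sin\theta_l).
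\end{aligned}\tag{1}
$$

The dot product involves no complex conjugation. We use the averages

$$\langle\,\cdot\,\rangle_l=\frac3{8\pi}\int d\cos\theta_l\,d\phi\,(\cdot),\qquad \langle\,\cdot\,\rangle=\frac12\int dz\,\langle\,\cdot\,\rangle_l ,$$

so that $\langle|v\cdot e|^2\rangle_l=|v|^2$. We normalize $\nu$ by $\int\nu\langle\varepsilon J_5\rangle dy=1$.

A change of the parameters defines the quadratic form

$$\mathcal I=\big\langle\varepsilon\,(dJ_5)^2/J_5\big\rangle .\tag{2}$$

The information per event is $\int\nu\,\mathcal I\,dy-(\int\nu\langle\varepsilon\,dJ_5\rangle dy)^2$. Its inverse, divided by the number of events $N$, is the MLM error matrix.

## 2 The error matrix for a perfect detector

Take $\varepsilon=1$, and let $v=dV$ be any change of the amplitudes, with any number of partial waves. Put $R=|V|^2$ and $\Delta=V\cdot V$. We claim that

$$
\begin{aligned}
\big\langle (dJ_5)^2/J_5\big\rangle_l&=2|v|^2+2\,{\rm Re}\,Q,\\
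Q&=\frac1{R+|\Delta|}\left[(\bar V\cdot v)^2-\bar\Delta\,v\cdot v+\frac{(\bar\Delta\,V\cdot v+|\Delta|\,\bar V\cdot v)^2}{|\Delta|\,(R+|\Delta|)}\right],
\end{aligned}\tag{3}
$$

where the last term is zero if $\Delta=0$.

Since $dJ_5=2\,{\rm Re}[\overline{(V\cdot e)}\,(v\cdot e)]$, the first line holds with

$$Q=\big\langle (v\cdot e)^2\;\overline{(V\cdot e)}/(V\cdot e)\big\rangle_l .$$

This quantity is unchanged if $V$ and $v$ are multiplied by a common phase. It is also unchanged by a common rotation, because rotating the lepton direction rotates $e$ up to a phase that cancels. We may therefore take $\Delta\ge0$ and $V=(\alpha,i\beta,0)$, with $\alpha\ge\beta\ge0$.

We use Majorana's variable [11], $\zeta=\tan(\theta_l/2)e^{-i\phi}$, and put $\xi=|\zeta|^2$ and $v_\pm=v_x\pm iv_y$. Then

$$v\cdot e=\frac{e^{i\phi}}{1+\xi}\,(v_--2v_z\zeta-v_+\zeta^2).$$

In particular $V\cdot e$ is proportional to $1-T\zeta^2$, with $T=(\alpha-\beta)/(\alpha+\beta)$. Odd powers of $\zeta$ average to zero, so

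$$
\begin{aligned}
Q&=v_-^2\mu_0+(4v_z^2-2v_+v_-)\mu_1+v_+^2\mu_2,\\
\mu_k&=\frac32\int_0^\infty\!\frac{d\xi}{(1+\xi)^4}\int\frac{d\phi}{2\pi}\,\zeta^{2k}\,\frac{1-T\bar\zeta^2}{1-T\zeta^2}.
\end{aligned}
$$

Suppose $T>0$; the case $T=0$ follows by continuity. Expanding the denominator in a geometric series, the $\phi$ average in $\mu_1$ is $-T\xi^2$ for $\xi<1/T$ and $-1/T$ for $\xi>1/T$. Hence

$$\mu_1=-\frac{T}{2(1+T)^2}=-\frac\kappa4,\qquad \kappa\equiv\frac{|\Delta|}{R+|\Delta|}.$$

Cancelling the denominator gives $\mu_0-T\mu_1=1/2$ and $\mu_1-T\mu_2=-T/2$. Using $R+\Delta=2\alpha^2$, we collect terms to find

$$Q=v_x^2-v_y^2-\kappa v_z^2-\frac{(\beta v_x+i\alpha v_y)^2}{2\alpha^2}=\frac{(\bar V\cdot v)^2+\Delta\,(v_x^2-v_y^2-v_z^2)}{R+\Delta}.$$

Substituting $2\alpha v_x=(V+\bar V)\cdot v$ and restoring the phase gives eq. (3).

The result is easily diagonalized. Let $v_0,v_1,v_2$ be the components of $v$ in the orthonormal basis $V/\sqrt R$, $(0,0,1)$, $(i\beta,\alpha,0)/\sqrt R$. Then $Q=v_0^2-\kappa(v_1^2+v_2^2)$, and

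$$\big\langle (dJ_5)^2/J_5\big\rangle_l=4({\rm Re}\,v_0)^2+2\sum_{k=1,2}\Big[(1-\kappa)({\rm Re}\,v_k)^2+(1+\kappa)({\rm Im}\,v_k)^2\Big].\tag{4}$$

Since $0\le\kappa\le1/2$, the four eigenvalues that describe the shape of the distribution always lie between 1 and 3.

From here on we keep only $S$ and $P$ waves, with $F_1=X(f_se^{i\delta_0}+f_pe^{i\delta_1}z)$, $G=ge^{i\delta_1}$ and $H=he^{i\delta_1}$. Define the real amplitudes

$$A_s=Xf_s,\quad A_p=Xf_pz,\quad A_g=\sigma\sqrt{s_\pi s_l}\,g\sin\theta_\pi,\quad A_h=\sigma\sqrt{s_\pi s_l}\,\frac{Xh}{M_K^2}\sin\theta_\pi ,$$

and the partial rates $\Gamma_k=\frac12\int A_k^2\,dz$. Then $J_5=|Se^{i\delta}+P|^2$, where

$$
\begin{aligned}
S&=A_s\sin\theta_l,\\
P&=A_p\sin\theta_l+A_g(\cos\theta_l\cos\phi+i\sin\phi)-A_h(\cos\phi+i\cos\theta_l\sin\phi).
\end{aligned}\tag{5}
$$

For example, at $\delta=0$ and for $|A_h|\le|A_g|$, eq. (4) gives

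$$\mathcal I_{\delta\delta}=\frac12\int dz\,A_s^2\left[\frac{3A_g^2}{\rho}+\frac{A_h^2(\rho-2A_g^2)}{\rho^2}\right],\qquad\rho=(A_s+A_p)^2+A_g^2 .\tag{6}$$

Near threshold the $P$ waves are small, and this tends to $3\Gamma_g+\Gamma_h$. Neglecting $h$, we obtain the rule $\Delta\delta\approx(3N_g)^{-1/2}$, where $N_g$ is the number of events due to $A_g$.

As a check we evaluate this rule for the minimal parametrization of Ref. [5], in which $A_p=\sigma gz\sqrt{X^2+s_\pi s_l}$ and $g/f_s=4.77/5.59$. We approximate $X^2$ by $\frac14(M_K+\sqrt{s_\pi})^2(s_l^{\max}-s_l)$ and integrate over $s_l$. This gives

$$\frac1{(\Delta\delta)^2}\approx\frac{2Nk_1k_2}{1+k_1/3+k_1k_2},\qquad k_1=\frac{\sigma^2g^2}{f_s^2},\quad k_2=\frac{8s_\pi}{3(M_K+\sqrt{s_\pi})^2}.\tag{7}$$

Table 1 compares eq. (7) with the numerical integration of Ref. [5]. Nothing below depends on this approximation.

**Table 1.** Error on $\delta$ for 6000 events, at the centres of the three interior bins of Ref. [5].

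| $\sqrt{s_\pi}$ (GeV) | 0.308 | 0.325 | 0.3455 |
|---|---|---|---|
| Eq. (7) | 0.042 | 0.034 | 0.030 |
| Ref. [5] | 0.041 | 0.034 | 0.029 |

## 3 Unknown acceptance

We now assume that $\varepsilon(\tau x)=\varepsilon(x)$ for one of the two maps

$$\text{exchange: }(\theta_\pi,\phi)\to(\pi-\theta_\pi,\ \phi+\pi),\qquad\text{mirror: }\phi\to-\phi .\tag{8}$$

The mirror symmetry holds for an apparatus and beam with a plane of symmetry, the magnetic field being reflected as an axial vector. The exchange symmetry holds if detection does not depend on which pion is the positive one. A spectrometer need not have this property. Its geometrical acceptance can be given it, at a cost in events, by keeping an event only if it would also pass the cuts with the pion momenta exchanged. Remaining asymmetries are discussed in Section 5.

In both cases $J_5(x)=|\psi_1+\psi_2|^2$ and $J_5(\tau x)=|\psi_1-\psi_2|^2$, where

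$$(\psi_1,\psi_2)=\begin{cases}(Se^{i\delta},\ P)&\text{for the exchange,}\\ (iS\sin\delta,\ S\cos\delta+P)&\text{for the mirror.}\end{cases}$$

Thus

$$J_5=U(1+m),\qquad U=|\psi_1|^2+|\psi_2|^2,\qquad m=\frac{2\,{\rm Re}\,r}{1+|r|^2},\qquad r=\frac{\psi_2}{\psi_1}.\tag{9}$$

Under $\tau$, $U$ is even and $m$ is odd.

Choose one member $x^\circ$ of each pair $\{x,\tau x\}$, namely the one with $z>0$ for the exchange and with $\sin\phi>0$ for the mirror. Set $\eta=1$ if the observed event is $x^\circ$, and $\eta=-1$ otherwise. The pairs have density proportional to $\nu\varepsilon U$, and

$$\Pr(\eta\mid x^\circ)=\tfrac12\big[1+\eta\,m(x^\circ)\big].\tag{10}$$

The acceptance has cancelled. At a given point, $m$ depends only on $p=(\delta,u)$, where $u=(f_p,g,h)/f_s$.

We make three assumptions.

(a) The variable $y$ ranges over a finite union $D$ of closed rectangles inside the physical region. There $f_s$ is bounded above and away from zero.

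(b) The phase lies in a closed subinterval of $(-\pi/2,\pi/2)$ for the exchange, or of $(0,\pi/2)$ for the mirror. The vector $u$ lies in a compact convex set on which $g/f_s>X|h/f_s|/M_K^2$ throughout $D$.

(c) We have $0\le\varepsilon\le1$, and $\langle\varepsilon\rangle$ is bounded away from zero on $D$.

The measured form factors satisfy (b) comfortably, since $X/M_K^2<0.35$. The acceptance may be discontinuous and may have holes. Below, $c$ and $c'$ denote positive constants.

We first show that $m$ is smooth in the parameters. With $A_\pm=A_g\pm A_h$,

$$P=A_p\sin\theta_l+A_-\cos^2\tfrac{\theta_l}2\,e^{i\phi}-A_+\sin^2\tfrac{\theta_l}2\,e^{-i\phi},\qquad \frac PS=\frac{A_-+2A_p\zeta-A_+\zeta^2}{2A_s\zeta}.\tag{11}$$

By (b), $|A_\pm|\ge c\sin\theta_\pi$. Hence $|\psi_2|\ge c\sin\theta_\pi-c'\sin\theta_l$, while $|\psi_1|\ge c\sin\theta_l$. It follows that

$$c\,(\sin^2\theta_l+\sin^2\theta_\pi)\le U\le c'(\sin^2\theta_l+\sin^2\theta_\pi).\tag{12}$$

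The functions $\psi_1,\psi_2$ and their $p$ derivatives are $O(\sin\theta_l+\sin\theta_\pi)$. The first two $p$ derivatives of $m=2\,{\rm Re}(\bar\psi_1\psi_2)/U$ are therefore uniformly bounded.

Next we show that eq. (10) alone determines all four parameters. More precisely, uniformly in $y$ and in the allowed parameters,

$$\big\langle\varepsilon U\,(m_p-m_{p'})^2\big\rangle\ge c\,|p-p'|^2,\qquad\big\langle\varepsilon U\,(dm)^2\big\rangle\ge c\,|dp|^2 .\tag{13}$$

By eq. (12), it does not matter at which parameters $U$ is evaluated.

Suppose that $m_p=m_{p'}$ on a set of angles of positive measure. Both functions are real analytic for $0<\theta_\pi,\theta_l<\pi$, so they agree there. Now

$$\frac{1+m}{1-m}=\left|\frac{1+r}{1-r}\right|^2 ,\tag{14}$$

and at fixed $\theta_\pi$ the function $r$ is rational in $\zeta$. The functions $(1+r)/(1-r)$ belonging to $p$ and $p'$ have equal modulus, so their ratio is constant. By eq. (11), $r$ has a pole at $\zeta=0$, where both functions equal $-1$. Hence $r_p=r_{p'}$.

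For the exchange, $r=e^{-i\delta}P/S$. The phase of its residue gives $\delta$, and its coefficients then give $u$. For the mirror, $ir=\cot\delta+P/(S\sin\delta)$. Its $\zeta$-independent term at $z=0$ gives $\delta$, and $u$ again follows. Thus $p=p'$.

Similarly, if $dm=0$ on a set of positive measure, eq. (14) gives ${\rm Re}[dr/(1-r^2)]=0$. This rational function is then constant, and it vanishes at $\zeta=0$. Hence $dr=0$, and the same coefficients give $dp=0$.

To obtain uniformity, suppose eq. (13) fails along a sequence. Pass to a subsequence on which $y$, $p$, $p'$ and the direction of $p-p'$ (or of $dp$) converge, and on which $\varepsilon$ converges weak-$*$ as a function of the angles. The limiting acceptance is nonzero by (c). The difference quotients of $m$ converge pointwise and boundedly, so their limit vanishes on a set of positive measure. This contradicts one of the two cases just treated, and eq. (13) is proved.

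The information carried by the signs $\eta$ is, by eqs. (10) and (14),

$$C(dp)=\left\langle\varepsilon U\,\frac{(dm)^2}{1-m^2}\right\rangle=4\left\langle\varepsilon\,\frac{|\psi_1|^2\,[{\rm Re}(\bar\omega\,dr)]^2}{1+|r|^2}\right\rangle,\qquad\omega=\frac{1-r^2}{|1-r^2|}.\tag{15}$$

It is bounded, since $|\psi_1dr|^2\le(1+|r|^2)(|d\psi_1|^2+|d\psi_2|^2)$, and it is positive definite by eq. (13). When $u$ is free at each $y$, the information left for $\delta$ is

$$j_*(y)=C_{\delta\delta}-C_{\delta u}C_{uu}^{-1}C_{u\delta}>0 .\tag{16}$$

We now compare $j_*$ with the MLM for the exchange symmetry. Let $j_0=\mathcal I_{\delta\delta}$ be the information when everything but $\delta$ is known. Let $j_1$ be the information when $\varepsilon$ and $f_s$ are known and $u$ is free.

Inserting eq. (9) in eq. (2) and dropping terms odd under $\tau$ gives

$$\mathcal I=C+\big\langle\varepsilon\,(dU)^2/U\big\rangle .\tag{17}$$

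Here $U=S^2+|P|^2$ does not depend on $\delta$. Therefore $C_{\delta\delta}=\mathcal I_{\delta\delta}$ and $C_{u\delta}=\mathcal I_{u\delta}\equiv b$, so that

$$j_0-j_*=b^TC_{uu}^{-1}b,\qquad j_1-j_*=b^T\big(C_{uu}^{-1}-\mathcal I_{uu}^{-1}\big)b .\tag{18}$$

The reflection $\phi\to-\phi$ acts on $J_5$ as $\delta\to-\delta$. If the true acceptance is also mirror symmetric, $b$ is thus odd in $\delta$. *At $\delta=0$ we then have $j_*=j_0$ exactly, for all form factors and all such acceptances.*

To go beyond $\delta=0$ we take the setting of Ref. [5], where the true acceptance is $\varepsilon=1$, although the analysis does not use this fact. Then $b$ is given by eq. (3). That expression is unchanged by real rescaling of $V$, and it is Lipschitz in $V$ on the unit sphere, because $|\Delta|$ and $\bar\Delta^2/|\Delta|$ are Lipschitz in $\Delta$.

Choose the overall phase so that $\delta$ multiplies the $P$ waves, and let $v$ and $v'$ be the changes of $V$ with $\delta$ and with $u$. Then

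$$|\partial b/\partial\delta|\le c'\int dz\,|v|\,|v'|\,\big(1+|v|/|V|\big).\tag{19}$$

The integral is finite because $|V|\ge c\sin\theta_\pi$. Thus $b=O(\delta)$, and at every energy

$$j_*=j_0\,[1-O(\delta^2)].\tag{20}$$

A stronger statement holds near threshold, for any $\delta$ allowed by (b). Let $\sigma\to0$ with $s_l$ inside its range. As usual $f_p=O(\sigma)$, and we use $f_p/\sigma$ as a parameter. Then $P$ and $dP$ are $O(\sigma)$, and $r\to0$ almost everywhere. Dominated convergence in eq. (15) gives

$$C=4\big\langle[{\rm Re}\,e^{-i\delta}(dP-iP\,d\delta)]^2\big\rangle+o(\sigma^2).$$

The five functions $\sin\theta_l$, $\cos\theta_l\cos\phi$, $\sin\phi$, $\cos\phi$ and $\cos\theta_l\sin\phi$ in eq. (5) are orthogonal. Their squared norms are $1,\frac14,\frac34,\frac34,\frac14$. Let $x_p,x_g,x_h$ be the fractional changes of $f_p,g,h$, and write $c_\delta=\cos\delta$, $s_\delta=\sin\delta$. Up to $o(\sigma^2)$,

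$$
\begin{aligned}
C={}&4\Gamma_p\,(c_\delta x_p-s_\delta d\delta)^2\\
&+\Gamma_g\big[(c_\delta x_g-s_\delta d\delta)^2+3(s_\delta x_g+c_\delta d\delta)^2\big]\\
&+\Gamma_h\big[3(c_\delta x_h-s_\delta d\delta)^2+(s_\delta x_h+c_\delta d\delta)^2\big].
\end{aligned}\tag{21}
$$

Minimizing over the three $x_k$ yields

$$j_*=\frac{3\Gamma_g}{1+2\sin^2\delta}+\frac{3\Gamma_h}{1+2\cos^2\delta}+o(\sigma^2).\tag{22}$$

The part of eq. (17) that we have discarded is much smaller. The argument for eq. (12) now gives $U\ge c(\sin^2\theta_l+\sigma^2\sin^2\theta_\pi)$. Since $dU=2\,{\rm Re}(\bar P\,dP)$,

$$\left\langle\frac{(dU)^2}U\right\rangle\le c'\sigma^4\left\langle\frac{(\sin\theta_l+\sin\theta_\pi)^4}{\sin^2\theta_l+\sigma^2\sin^2\theta_\pi}\right\rangle=O\big(\sigma^4\log(1/\sigma)\big).$$

By eq. (21), written for absolute changes of the parameters, $C_{uu}\ge c\sigma^2$. Hence $C_{uu}^{-1}-\mathcal I_{uu}^{-1}=O(\log(1/\sigma))$. In eq. (19) we now have $|V|\ge c$ and $|v|,|v'|=O(\sigma)$, so $b=O(\sigma^2\delta)$. Equations (18) and (22) then give

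$$\frac{j_1}{j_*}=1+O\big(\delta^2\sigma^2\log(1/\sigma)\big).\tag{23}$$

In the isospin limit $\delta=O(\sigma)$, so the loss is $O(\sigma^4\log(1/\sigma))$.

The minimizing $x_k$ in eq. (21) depend on $\delta$ but not on $s_l$. Consider a fit that knows the detector, knows $f_s$, and knows $f_p$, $g$ and $h$ up to one normalization each at given $s_\pi$. To leading order in $\sigma$, even this fit has no more information than eq. (22). For both methods, neglecting $h$, the error grows with $\delta$ as $\sqrt{1+2\sin^2\delta}$, which is 1.04 at $\delta=0.2$.

The mirror symmetry alone is more costly. To leading order $m=2\sin\delta\,{\rm Im}P/S$, which fixes only the products $g\sin\delta$ and $h\sin\delta$. In that case $j_*$ is positive, but it is $o(\sigma^2)$.

## 4 Arbitrary parametrizations

It remains to show that $j_*$ is the true limit when the form factors are unknown functions. This section applies to both symmetries.

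Let $\delta=\delta(y;a)$, where $a$ is $a_0^0$, or simply the phase in a bin. We suppose that $a$ lies in a compact interval, that $\delta$ is twice continuously differentiable, and that $t=\partial\delta/\partial a\ge c>0$. Of $u(y)$ we assume only (b) and a known bound on its first two derivatives. The true values are taken to satisfy these restrictions strictly.

Call an estimator regular if its limiting error distribution is unaffected by changes of order $N^{-1/2}$ in the parameters. *The smallest asymptotic error of a regular estimator is*

$$\Delta a=\frac1{\sqrt{NI_*}},\qquad I_*=\int_D\nu\,t^2j_*\,dy .\tag{24}$$

*No such estimator does better, and the one constructed below comes arbitrarily close.*

For the lower bound, vary $a\to a+s$ and $u\to u-s\,k(y)$, with $k$ smooth. At the same time multiply $\varepsilon$ by a constant times $U_0/U_s$. By eq. (12) this is again an allowed symmetric acceptance, and the distribution of the pairs is unchanged.

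The square root of eq. (10) is $|\psi_1+\eta\psi_2|/\sqrt{2U}$. It is uniformly Lipschitz in $s$ and almost everywhere differentiable. The family is therefore differentiable in quadratic mean, with information $\int\nu\,C(t,-k)\,dy$. By the convolution theorem [10, Theorem 8.8], the asymptotic variance of $\sqrt N(\hat a-a)$ for a regular estimator is at least the inverse of this information. Smooth functions $k$ are dense in $L^2$, so the infimum of the information over $k$ is $I_*$.

The estimator has two steps, following standard ideas of sample splitting [12] and piecewise polynomial regression [13]. We write $E$ for the expectation over accepted events. The function $m$ is always evaluated at $x^\circ$.

*First step.* Use $n=\lceil N^{9/10}\rceil$ of the events. The allowed pairs $(a,u)$ have a net of mesh $n^{-1/3}$ in the supremum norm, the logarithm of whose size is $O(n^{1/3})$ [14]. Choose the point $(\tilde a,\tilde u)$ of the net that minimizes $\sum(\eta_i-m_i)^2$. A tilde will denote evaluation at this point.

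For any trial function $m'$, the variable $(\eta-m')^2-(\eta-m)^2$ is bounded by 4. Its mean is $E(m'-m)^2$, and its variance is at most 16 times that mean. Bernstein's inequality and a union bound over the net give $E(\tilde m-m)^2=O_P(n^{-2/3})$. By eq. (13),

$$|\tilde a-a|^2+\int_D|\tilde u-u|^2dy=O_P(N^{-3/5}).\tag{25}$$

*Second step.* Use the remaining events. Fix $\lambda>0$, and give them weights $w_i=1/(1+\lambda-\tilde m_i^2)$. Divide $D$ into rectangular cells with sides of order $N^{-1/3}$. By weighted least squares, fit $\partial_a\tilde m$ to $k(y)\cdot\partial_u\tilde m$, with $k$ an affine function in each cell. Call the residuals $d_i$, and set

$$\hat a=\tilde a+\frac{\sum_iw_id_i\,(\eta_i-\tilde m_i)}{\sum_iw_id_i^2}.\tag{26}$$

Neither step uses $\varepsilon$.

We first control the residuals. Each cell contains of order $N^{1/3}$ events. In coordinates scaled to the cell, the expected $9\times9$ normal matrix per event is uniformly positive definite, by eq. (13). The regressors are bounded. Hoeffding's inequality and a union bound over the cells show that all the normal equations agree with their expectations up to $o_P(1)$. The fitted $k$, and hence the $d_i$, are thus uniformly bounded with probability tending to one.

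At the true parameters, define

$$w=\frac1{1+\lambda-m^2},\qquad I_\lambda=\min_kE\big[w\,(\partial_am-k(y)\cdot\partial_um)^2\big],\tag{27}$$

where $k$ is now any function of $y$. Let $d$ be the residual at the minimum. The minimizing $k$ is bounded, and its cell averages converge to it in $L^2$.

By eq. (25), using the pilot values in this quadratic functional changes it by $o_P(1)$, uniformly over bounded $k$. The functional is strongly convex by eq. (13), so the fitted $k$ converges in $L^2$ to the minimizer. Consequently

$$\frac1N\sum_iw_id_i^2\to I_\lambda,\qquad\frac1N\sum_i\big(w_id_i-(wd)(x_i^\circ)\big)^2\to0\tag{28}$$

in probability.

Now expand

$$m-\tilde m=(a-\tilde a)\,\partial_a\tilde m+(u-\tilde u)\cdot\partial_u\tilde m+O\big(|a-\tilde a|^2+|u-\tilde u|^2\big),$$

and insert this in the numerator of eq. (26).

- By the normal equations, the first term contributes exactly $(a-\tilde a)\sum w_id_i^2$.
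- In the second term, $u-\tilde u$ is affine in each cell up to $O(N^{-2/3})$. The affine part cancels by the normal equations, leaving $O_P(N^{1/3})$.
- The last term contributes $O_P(N^{2/5})$, by eq. (25).

Both remainders are $o_P(\sqrt N)$. Given the pilot sample and the pairs, the variables $\eta_i-m_i$ are independent, with mean zero and variance $1-m_i^2$. Equation (28) therefore gives

$$\sqrt N\,(\hat a-a)=\frac1{I_\lambda\sqrt N}\sum_i(wd)(x_i^\circ)\,(\eta_i-m_i)+o_P(1).\tag{29}$$

By the central limit theorem this is asymptotically Gaussian with mean zero. Since $w(1-m^2)\le1$, its variance satisfies

$$\frac{E[w^2d^2(1-m^2)]}{I_\lambda^2}\le\frac1{I_\lambda}.$$

The score of eq. (10) is $(\eta-m)\,dm/(1-m^2)$. The function $wd\,(\eta-m)/I_\lambda$ has unit covariance with the score of $a$. It has zero covariance with the scores of $u$ and with every function of $x^\circ$, which includes the scores of $\varepsilon$. The estimator is therefore regular, by Le Cam's third lemma [10].

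Finally, as $\lambda\to0$ the weighted matrices in eq. (27) increase to $C$ at each $y$. Hence $I_\lambda$ increases to $I_*$, which completes the proof of eq. (24).

## 5 Other experimental uncertainties

Suppose that the acceptance is a symmetric function times $1+\gamma$, with $\gamma$ small and odd under $\tau$. The mean of $\eta$ becomes

$$\frac{m+\gamma}{1+m\gamma}=m+(1-m^2)\gamma+O(\gamma^2).$$

To first order in $\gamma$, eq. (29) and the Cauchy–Schwarz inequality bound the shift of $\hat a$:

$$|\text{shift}|=\frac{|E[wd\,(1-m^2)\gamma]|}{I_\lambda}\le\sqrt{\frac{E\gamma^2}{I_\lambda}} .\tag{30}$$

For the exchange method with a mirror-symmetric apparatus, this shift vanishes at $\delta=0$, because $d$ is then odd in $\phi$ while the other factors are even. A known asymmetry can be removed by discarding events at random. This requires only the ratio $\varepsilon(x)/\varepsilon(\tau x)$.

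Any symmetric factor in the rate, such as the Coulomb factor of the pion pair, cancels along with $\varepsilon$. We have not included backgrounds, finite resolution, other radiative corrections or, after eq. (4), waves above $P$. The phase obtained is the measured one, to which the isospin corrections of Ref. [15] still apply.

## 6 CONCLUSION

We have reduced the lepton-angle integral in the $K_{e4}$ error matrix to the algebraic expression (3). We have shown that one discrete symmetry of the acceptance suffices to measure $\delta$ and $a_0^0$ with errors of order $N^{-1/2}$, for arbitrary smooth form factors. The optimal error is given by eq. (24) and is approached by the estimator (26).

With the exchange symmetry, and a detector that is also mirror symmetric, nothing is lost at $\delta=0$. To leading order near threshold, the method matches a likelihood fit that knows its perfect detector and the shapes of all the form factors, for any allowed $\delta$.

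These results concern attainable accuracy and give no new measured value of $a_0^0$. The size of the loss (18) for a particular detector, away from threshold, requires a numerical evaluation of eq. (15), which we have not performed.
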